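\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\vote}{\mathrm{vote}}
\newcommand{\lab}{\lambda}
\newcommand{\elab}{\underline{\lambda}}
\newcommand{\etau}{\underline{\tau}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newtheorem{observation}{Observation}

\begin{document}

\title{Weighted Popular Matchings When Jobs Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applicants and jobs have strict preferences over each other, and both sides vote when two matchings are compared. The vote of an applicant has weight $c \geq 1$ and the vote of a job has weight $1$. A matching is \emph{popular} if it loses no such comparison. Heeger and Cseh proved that deciding whether a popular matching exists is NP-complete for $1 < c \leq 2$ and takes polynomial time for $c > 3$. This left the range $2 < c \leq 3$ open.

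We close the gap. For $2 < c < 3$ the problem is NP-complete, while for $c = 3$ we give an $O(n+m)$ time algorithm. We also show that the tractable cases depend on the applicants having equal weights: with two applicant weights the problem is NP-complete, even if the votes of the jobs only serve to break ties.
\end{abstract}

\section{Introduction}

Suppose that applicants are to be matched to jobs, and that each side has an opinion about the other. An instance is a bipartite graph $G = (A, J, E)$ with $n$ vertices, none of them isolated, and $m$ edges. Every vertex ranks its neighbors in a strict \emph{preference list}, and would rather have any neighbor than be left \emph{free}. Every vertex $u$ also has a weight $w(u) > 0$. A vertex compares two matchings by looking at its mate in each. The \emph{satisfaction} $\Delta(N,M)$ of $N$ with respect to $M$ is the total weight of the vertices that are better off in $N$, less the total weight of those that are better off in $M$. We call $M$ \emph{popular} if $\Delta(N,M) \leq 0$ for all matchings $N$.

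The two extreme ways of weighting the sides are well understood. If all vertices have the same weight then every stable matching is popular \cite{G75}, so a popular matching always exists and can be found in linear time \cite{GS62}. If only the applicants vote then there may be no popular matching, but this can be decided in linear time \cite{AIKM07}, even when the applicants have arbitrary weights \cite{M14}.

Many markets lie between these extremes. When students are assigned to projects, for instance, we may want to hear the supervisors but give more say to the students. Heeger and Cseh \cite{HC24} studied this situation by giving every applicant weight $c$ and every job weight $1$; by symmetry we may take $c \geq 1$. They showed that deciding whether a popular matching exists is NP-complete for $1 < c \leq 2$, and they gave a polynomial time algorithm for $c > 3$. To our knowledge the complexity for $2 < c \leq 3$ has remained open.

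In this paper we settle the whole range. For $c = 3$ we find a popular matching, or report that there is none, in $O(n+m)$ time (Theorem~\ref{thm:three}). For $2 < c < 3$ we prove that the problem is NP-complete (Theorem~\ref{thm:hard}). For a fixed rational $c$ the picture is now as follows.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$c = 1$ & $1 < c \leq 2$ & $2 < c < 3$ & $c = 3$ & $c > 3$ \\ \hline
always exists & NP-complete & NP-complete & linear time & polynomial time \\
\cite{G75} & \cite{HC24} & Theorem~\ref{thm:hard} & Theorem~\ref{thm:three} & \cite{HC24}
\end{tabular}
\end{center}

One might hope that arbitrary applicant weights can be handled as long as the jobs are light enough. This turns out to be NP-complete as well, already for applicant weights $c$ and $2c$ and no matter how large $c$ is (Theorem~\ref{thm:two}).

Our approach has a parallel in Mestre's work on one-sided preferences \cite{M14}. He labels a job with the cost of freeing it along a path of promotions, and uses the labels to rule out choices that no popular matching can make, until whatever remains is popular. When jobs vote, the cost of freeing a job depends on who holds the other jobs, so the labels cannot be computed ahead of the matching. For $c = 3$, however, each promotion changes the cost by an even amount. This lets us search for even labels with a proposal algorithm. Our main step is to show that whenever the search gets stuck we can name an applicant whose label is odd, and whose mate is the same, in every popular matching. For $2 < c < 3$ two promotions no longer use up the range of the labels exactly, and the leftover is enough to encode a Boolean variable.

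\subsection{Related work}

Mestre's one-sided problem has been extended to jobs with capacities by Sng and Manlove \cite{SM10}, to branchings with restricted weights by Natsui and Takazawa \cite{NT21}, and to matroid constraints by Iwamasa, Kobayashi, Mahara and Takazawa \cite{IKMT26}. The jobs do not vote in any of these models. Kavitha \cite{K22} favors the applicants in a different way, asking for a matching that is popular both in the unweighted two-sided vote and in the vote of the applicants alone.

Several of our tools are known. The labelings of Section~\ref{sec:labels} are, up to a change of variables, the dual certificates of Kavitha, Mestre and Nasre \cite{KMN11}, whose weighted form underlies \cite{HC24}. Letting one side go through its lists several times, at different levels, is an idea from Kavitha's algorithms for large popular matchings \cite{K14}; see also \cite{CK18}. A monotone search for levels is also behind the popular assignment algorithm of \cite{KKMSS22}. Four-cycle gadgets and parity arguments on certificates appear in the hardness proofs of Faenza, Kavitha, Powers and Zhang \cite{FKPZ19}. Our proofs rely only on Egerv\'ary's theorem and on the NP-completeness of 3-SAT.

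\section{Labels} \label{sec:labels}

From now on every job has weight $1$. We write $M(u)$ for the mate of $u$ in $M$. For a neighbor $v$ of $u$, let $\vote_M(u,v)$ be $0$ if $v = M(u)$, $+1$ if $u$ prefers $v$ to $M(u)$, and $-1$ otherwise. By convention a free vertex $u$ prefers each of its neighbors to $M(u)$.

\begin{definition} \label{def:labeling}
A \emph{labeling} of a matching $M$ is a function $\lab : A \cup J \to \mathbb{R}$ such that
\begin{enumerate}
\item[{\rm (L1)}] the two ends of an edge of $M$ have the same label, and free vertices have label $1$;
\item[{\rm (L2)}] $\lab(p) \geq 0$ for every job $p$, and $\lab(x) \leq w(x) + 1$ for every applicant $x$;
\item[{\rm (L3)}] $\lab(p) - \lab(x) \geq w(x) \, \vote_M(x,p) + \vote_M(p,x)$ for every edge $(x,p) \notin M$.
\end{enumerate}
\end{definition}

To see what the labels mean, try to free a job $p$ by moving its mate to another job, the mate of that job to a third one, and so on, leaving the last applicant free. Adding up (L3) along this path and applying (L2) at its end, we find that the vertices other than $p$ lose at least $\lab(p) - 1$ in satisfaction.

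\begin{lemma} \label{lem:labeling}
A matching is popular if and only if it has a labeling. If the weights are integers then every popular matching has an integral labeling.
\end{lemma}

\begin{proof}
Fix $M$. Let $W(x,p) = w(x)\,\vote_M(x,p) + \vote_M(p,x)$. Let $o_u = -w(u)$ if $u$ is matched in $M$, and $o_u = 0$ otherwise. For every matching $N$,
\[ \Delta(N,M) = \sum_{u} o_u + \sum_{(x,p) \in N} \big( W(x,p) - o_x - o_p \big). \]
Egerv\'ary's theorem \cite[Chapter 17]{S03} says that the maximum weight of a matching in a bipartite graph is the least total of non-negative vertex values such that the values at the ends of each edge add up to at least its weight. For integral edge weights the values can be taken integral. Adding $o_u$ to the value of each vertex $u$, we get that $\max_N \Delta(N,M)$ is the minimum of $\sum_u \alpha_u$ subject to $\alpha_u \geq o_u$ and $\alpha_x + \alpha_p \geq W(x,p)$.

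For a feasible $\alpha$, each edge of $M$ and each free vertex contributes a non-negative amount to $\sum_u \alpha_u$. Hence $M$ is popular if and only if some feasible $\alpha$ makes all these contributions zero. Setting $\lab(p) = 1 + \alpha_p$ and $\lab(x) = 1 - \alpha_x$ turns these conditions into (L1)--(L3).
\end{proof}

The proof shows that popularity can be tested with one maximum weight matching computation, so all the existence problems in this paper are in NP.

\section{Applicants of weight three} \label{sec:three}

In this section every applicant has weight $3$. A \emph{solution} is a pair $(M, \lab)$ made of a matching and an integral labeling of it. By Lemma~\ref{lem:labeling} it is enough to look for a solution. All its labels lie in $\{0,1,2,3,4\}$, and (L3) reads
\begin{equation} \label{eq:edge}
\lab(p) - \lab(x) \geq 3\,\vote_M(x,p) + \vote_M(p,x).
\end{equation}
We underline a label to round it down to an even number. The right-hand side of \eqref{eq:edge} is even, so \eqref{eq:edge} remains true with $\elab$ in place of $\lab$.

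\begin{figure}[t]
\centering
\begin{tabular}{c@{\hspace{1.5cm}}c}
$\begin{array}{l|lll} x_1 & P \\ x_2 & P & Q \\ x_3 & P & Q & R \end{array}
\qquad
\begin{array}{l|lll} P & x_1 & x_2 & x_3 \\ Q & x_2 & x_3 \\ R & x_3 \end{array}$
&
$\begin{array}{l|ll} x_1 & P \\ x_2 & Q & R \\ x_3 & P & Q \end{array}
\qquad
\begin{array}{l|ll} P & x_1 & x_3 \\ Q & x_2 & x_3 \\ R & x_2 \end{array}$
\\[2.2em]
a) Three levels of labels. & b) An odd label.
\end{tabular}
\caption{Preference lists of two instances with $c = 3$. \label{fig:instances}}
\end{figure}

Figure~\ref{fig:instances} shows the two difficulties we face. In the first instance the perfect matching is popular, with labels $4$, $2$ and $0$ on $P$, $Q$ and $R$. The applicants alone would vote it down, and it is not popular for any $c > 3$. Thus we cannot restrict our attention to the first and second jobs of \cite{AIKM07,M14}. In the second instance $\{(x_1,P), (x_2,Q)\}$ is popular, and the free vertices $x_3$ and $R$ force $\lab(Q) = 3$. Thus we cannot restrict our attention to even labels either.

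Fortunately, a job with a high label has few possible mates. Let $f(x)$ be the first job on the list of applicant $x$. Among the applicants $x$ with $f(x) = p$, if there are any, let $h(p)$ be the one that $p$ likes best.

\begin{lemma} \label{lem:top}
Let $(M,\lab)$ be a solution and let $p$ be a job. If $\lab(p) \geq 3$ then $p$ is matched and $p = f(M(p))$. If $\lab(p) = 3$ then $M(p) = h(p)$.
\end{lemma}

\begin{proof}
By (L1) the job $p$ is matched. If $M(p)$ preferred some job $q$ to $p$, then \eqref{eq:edge} would give $\lab(q) \geq \lab(p) + 2 > 4$. So $h(p)$ is defined. If $h(p) \neq M(p)$ then $p$ and $h(p)$ prefer each other to their mates, and \eqref{eq:edge} gives $\lab(p) \geq 4$.
\end{proof}

The plan is to have the jobs try their even labels from the top down. The \emph{schedule} of a job $p$ is the following sequence of \emph{offers}. First comes an offer of \emph{price} $4$ to each neighbor, in the order of $p$'s list. Then comes an offer of price $2$ to each neighbor, and finally an offer of price $0$ to each neighbor, again in that order.

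\begin{definition} \label{def:allowed}
Let $(M,\lab)$ be a solution. The \emph{final offer} of a matched job $p$ is its offer of price $\elab(p)$ to $M(p)$. The solution \emph{allows} this offer and all the earlier ones in $p$'s schedule. It allows all the offers of a free job.
\end{definition}

\begin{observation} \label{obs:price}
For an edge $(x,p) \notin M$, the lowest price of an allowed offer from $p$ to $x$ is $\elab(p) + 1 - \vote_M(p,x)$, where the value $6$ means that no such offer is allowed.
\end{observation}

During the algorithm $\mu(x,q)$ denotes the lowest price that job $q$ has offered to $x$ so far, or $6$ if it has made no offer to $x$. These values never increase.

\begin{definition} \label{def:tenable}
An offer of price $\ell$ from $p$ to $x$ is \emph{tenable} if $\mu(x,q) \geq \ell + 4$ for every job $q$ above $p$ on $x$'s list, and $\mu(x,q) \geq \ell - 2$ for every job $q$ below $p$.
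\end{definition}

An applicant cannot have received tenable offers from two different jobs. Indeed, if the better job asked $\ell$ and the worse job asked $\ell'$, we would need both $\ell \geq \ell' + 4$ and $\ell' \geq \ell - 2$.

We now describe the procedure {\sc popular-three}, which is given in Figure~\ref{fig:algorithm}. Every vertex starts out \emph{active} and may later be \emph{frozen}. An active applicant holds an offer from an active job for as long as it is tenable, and rejects it as soon as it is not. A frozen applicant rejects all offers from active jobs. An active job with no outstanding offer makes the next offer in its schedule; if there is none, the job is \emph{exhausted}. An active job with an outstanding offer is \emph{held}.

The operation {\sc freeze}$(x,p,\ell)$, where $\ell \in \{1,3\}$, freezes $x$ and $p$ as mates with label $\ell$. The job $p$ withdraws its outstanding offer and makes all the offers it has not yet made up to and including its offer of price $\ell - 1$ to $x$. Nobody holds these offers, but they count towards $\mu$. If $x$ was holding an offer from another job, it rejects it. We also allow $p = \mathrm{nil}$, in which case $x$ is frozen as a free applicant with label $1$.

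The procedure is \emph{at rest} when every active job is held or exhausted. At rest, the frozen pairs and the outstanding offers form a matching $T$. We define $\tau(u)$ to be the label of $u$ if $u$ is frozen, the price of the offer if $u$ is an end of an outstanding offer, and $1$ otherwise. Note that a job is held exactly when its value of $\tau$ is even.

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{{\sc popular-three}$(G)$} \\
1 & {\bf loop} \\
2 & \quad let the active jobs make offers until the procedure is at rest \\
3 & \quad {\bf if} some active applicant $x$ holds no offer \\
4 & \qquad {\sc settle}$(x)$ \\
5 & \quad {\bf else if} a held job $p$ has made an offer to a frozen applicant $x$ \\
  & \qquad\qquad such that $\tau(x) = 1$ and $x$ prefers $p$ to $T(x)$ \\
6 & \qquad {\bf if} $h(p)$ is undefined or frozen {\bf return} ``none'' \\
7 & \qquad {\sc freeze}$(h(p), p, 3)$ \\
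8 & \quad {\bf else if} a held job $p$ has offered price $0$ to a frozen applicant $x$ with $\tau(x) = 3$ \\
9 & \qquad {\sc settle}$(T(p))$ \\
10 & \quad {\bf else if} $\tau$ is a labeling of $T$ {\bf return} $T$ \\
11 & \quad {\bf else return} ``none'' \\[1ex]
\multicolumn{2}{l}{{\sc settle}$(x)$} \\
12 & {\bf if} $\tau(f(x)) = 4$ and $x = h(f(x))$ \\
13 & \quad {\sc freeze}$(x, f(x), 3)$ \\
14 & {\bf else} let $p$ be the first job on $x$'s list with $\tau(p) = 0$, or nil if there is none \\
15 & \quad {\sc freeze}$(x, p, 1)$
\end{tabular}}
\caption{Finding a popular matching when the applicants have weight three. \label{fig:algorithm}}
\end{figure}

As an example, take the instance in Figure~\ref{fig:instances}.b. Job $P$ is held by $x_1$ at price $4$. Job $Q$ is held by $x_2$ at price $4$ until $R$ comes down to price $0$. Then $Q$ is rejected by $x_2$ and by $x_3$, and it returns to $x_2$ at price $2$, which exhausts $R$. Line~4 freezes $x_3$ as a free applicant. Since $Q$ has made an offer to $x_3$, Line~7 freezes $x_2$ and $Q$ with label $3$. Line~10 then returns $\{(x_1,P),(x_2,Q)\}$.

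The procedure never has to backtrack because none of its steps excludes a solution.

\begin{invariant} \label{inv}
For every solution $(M,\lab)$:
\begin{enumerate}
\item[{\rm (a)}] each frozen vertex has been given its mate in $M$, if it has one, and its label in $\lab$;
\item[{\rm (b)}] each offer made so far is allowed, and no active job has had its final offer rejected.
\end{enumerate}
\end{invariant}

\begin{lemma} \label{lem:offers}
Offers of active jobs and rejections preserve Invariant~\ref{inv}. So does {\sc freeze}$(x,p,\ell)$, provided that $x$ has mate $p$ and label $\ell$ in every solution.
\end{lemma}

\begin{proof}
Fix a solution $(M,\lab)$. An active job makes an offer only after all its earlier offers were rejected. None of those was final, so the new one is allowed. Under the stated condition {\sc freeze} preserves (a), and the job it freezes stops at its final offer.

It remains to see that the final offer of an active job $p$ is never rejected. By (a) the applicant $x = M(p)$ is active. Let $q \neq p$ be a job on its list. All the offers made by $q$ are allowed, so Observation~\ref{obs:price} and the rounded form of \eqref{eq:edge} give
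\[ \mu(x,q) \geq \elab(q) + 1 - \vote_M(q,x) \geq \elab(x) + 3\,\vote_M(x,q) + 1. \]
Since the final offer has price $\elab(x)$, this says precisely that it is tenable.
\end{proof}

We must show that each call to {\sc freeze} meets the condition of Lemma~\ref{lem:offers}. In the next four lemmas the procedure is at rest, Invariant~\ref{inv} holds, and $(M,\lab)$ is an arbitrary solution.

\begin{lemma} \label{lem:rest}
Every active job $p$ that is matched in $M$ is held, and $\tau(p) \geq \elab(p)$. Every edge $(x,p) \notin T$ satisfies
\begin{equation} \label{eq:mu}
\mu(x,p) = \etau(p) + 1 - \vote_T(p,x),
\end{equation}
and if $x$ holds an offer then it also satisfies
\begin{equation} \label{eq:held}
\etau(p) - \tau(x) \geq 3\,\vote_T(x,p) + \vote_T(p,x).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is immediate from Invariant~\ref{inv}(b). A job $p$ that is held or frozen has followed its schedule exactly up to its offer of price $\etau(p)$ to $T(p)$, and an exhausted job has completed its schedule. This gives \eqref{eq:mu}, just as in Observation~\ref{obs:price}. If $x$ holds an offer then the offer is tenable, so $\mu(x,p) \geq \tau(x) + 3\,\vote_T(x,p) + 1$. Together with \eqref{eq:mu} this is \eqref{eq:held}.
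\end{proof}

The next lemma describes how an odd label passes from an applicant to a job.

\begin{lemma} \label{lem:odd}
Suppose $p$ has made an offer of price $\ell$ to $x$, and $(x,p) \notin M$.
\begin{enumerate}
\item[{\rm (i)}] If $\lab(x) = 1$ and $x$ prefers $p$ to $M(x)$, then $\lab(p) = 3$, $\ell = 4$, and $p$ prefers $M(p)$ to $x$.
\item[{\rm (ii)}] If $\lab(x) = 3$ and $\ell = 0$, then $\lab(p) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The offer is allowed, so $\ell \geq \elab(p) + 1 - \vote_M(p,x)$. In case (i), inequality \eqref{eq:edge} gives $\lab(p) \geq 4 + \vote_M(p,x)$. Hence $\vote_M(p,x) = -1$ and $\lab(p) \geq 3$. Then $4 \geq \ell \geq \elab(p) + 2 \geq 4$, so $\ell = 4$ and $\lab(p) = 3$. In case (ii) we must have $\elab(p) = 0$ and $\vote_M(p,x) = 1$. Now \eqref{eq:edge} gives $\lab(p) \geq 3 - 3 + 1$, so $\lab(p) = 1$.
\end{proof}

\begin{definition}
An active applicant $x$ is \emph{low} if $\lab(x) = 1$ and either $x$ is free in $M$ or $\tau(M(x)) = 0$. It is \emph{high} if $\lab(x) = 3$, $\tau(M(x)) = 4$, and the job $M(x)$ prefers $x$ to its mate in $T$.
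\end{definition}

\begin{lemma} \label{lem:path}
Let $x$ be an active applicant. Suppose that $x$ holds no offer, or that it holds an offer of price $0$ from a job whose label in $\lab$ is $1$. Then $x$ is low or high.
\end{lemma}

\begin{proof}
Let $x_0 = x$. As long as $x_i$ is matched in $M$ to a job other than $T(x)$, let $x_{i+1} = T(M(x_i))$. This is well defined: the job $M(x_i)$ is active by Invariant~\ref{inv}(a), so it is held by Lemma~\ref{lem:rest}, and thus $x_{i+1}$ is an active applicant. The rule is injective and never produces $x_0$. Therefore the $x_i$ are distinct and the sequence ends at some $x_k$. This applicant is free in $M$ or is matched in $M$ to $T(x)$. In both cases it is low.

We go back along the sequence, showing that low and high applicants alternate. Let $i \geq 1$ and $p = M(x_{i-1}) = T(x_i)$. Note that $(x_i,p) \notin M$.

Suppose $x_i$ is low. We claim that it prefers $p$ to $M(x_i)$. This is clear if it is free in $M$. Otherwise apply \eqref{eq:held} to the edge $(x_i, M(x_i))$. The left-hand side is at most $0$, so $\vote_T(x_i, M(x_i)) = -1$ as claimed. By Lemma~\ref{lem:odd}(i) we have $\lab(p) = 3$ and $\tau(p) = 4$, and $p$ prefers $x_{i-1}$ to $x_i$. That is, $x_{i-1}$ is high.

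Suppose $x_i$ is high. By Lemma~\ref{lem:top} we have $M(x_i) = f(x_i)$, so $x_i$ and $M(x_i)$ prefer each other to their mates in $T$. For the edge between them \eqref{eq:held} reads $4 - \tau(x_i) \geq 4$. Hence $\tau(p) = \tau(x_i) = 0$, and $\lab(p) = 1$ by Lemma~\ref{lem:odd}(ii). That is, $x_{i-1}$ is low.
\end{proof}

The sequence in this proof depends on $M$, which we do not know. Even so, the mate and the label of its first applicant can be read off the current state.

\begin{lemma} \label{lem:settle}
If $x$ is low or high then {\sc settle}$(x)$ freezes $x$ with its mate in $M$ and its label in $\lab$.
\end{lemma}

\begin{proof}
If $x$ is high then Lemma~\ref{lem:top} gives $M(x) = f(x)$ and $x = h(f(x))$. The test in Line~12 succeeds and Line~13 is correct.

Let $x$ be low, and let $q$ be any job that $x$ prefers to $M(x)$. By \eqref{eq:edge} we have $\lab(q) \geq 4 + \vote_M(q,x)$, so $\lab(q) \geq 3$ and $q$ prefers $M(q)$ to $x$. Lemma~\ref{lem:top} then shows that $x \neq h(q)$. Moreover $\tau(q) \geq 2$, by Lemma~\ref{lem:rest} if $q$ is active and by Invariant~\ref{inv}(a) if it is frozen. The job $f(x)$ is either such a job $q$, or it equals $M(x)$ and has $\tau(f(x)) = 0$. Either way the test in Line~12 fails. Line~14 skips all the jobs $q$, so it finds $M(x)$, or nil if $x$ is free in $M$.
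\end{proof}

\begin{theorem} \label{thm:correct}
If the instance has a popular matching then {\sc popular-three} returns one. Otherwise it returns ``none''.
\end{theorem}

\begin{proof}
The schedules are finite and each iteration but the last freezes a new applicant, so the procedure stops. A matching returned in Line~10 is popular by Lemma~\ref{lem:labeling}. So assume that a solution exists, and let $(M,\lab)$ be any solution.

First we check that every call to {\sc freeze} agrees with $(M,\lab)$, so that Invariant~\ref{inv} holds throughout by Lemma~\ref{lem:offers}. For Line~4 this follows from Lemmas~\ref{lem:path} and~\ref{lem:settle}. In Lines~5 and~8 the applicant $x$ is frozen and $p$ is active, so $(x,p) \notin M$. If the test in Line~5 succeeds then $\lab(p) = 3$ by Lemma~\ref{lem:odd}(i), and $M(p) = h(p)$ by Lemma~\ref{lem:top}. Since $p$ is active so is $h(p)$. Thus Line~6 does not return and Line~7 is correct. If the test in Line~8 succeeds then $\tau(p) = 0$, and $\lab(p) = 1$ by Lemma~\ref{lem:odd}(ii). Lemmas~\ref{lem:path} and~\ref{lem:settle} therefore apply to $T(p)$.

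It remains to show that $\tau$ is a labeling of $T$ when Line~10 is reached. Conditions (L1) and (L2) hold by construction. Consider an edge $(x,p) \notin T$. If $x$ is active then it holds an offer, and (L3) follows from \eqref{eq:held}. If $x$ is frozen and $p$ is frozen or exhausted, then both have the same mate and label in $(T,\tau)$ as in $(M,\lab)$, so (L3) holds again.

Finally, let $x$ be frozen and $p$ be held. By \eqref{eq:mu}, condition (L3) amounts to
\[ \mu(x,p) \geq \tau(x) + 3\,\vote_T(x,p) + 1. \]
If $\tau(x) = 1$ and $x$ prefers $T(x)$ to $p$, the right-hand side is negative. If $\tau(x) = 1$ and $x$ prefers $p$, it is $5$, and $\mu(x,p) = 6$ because the test in Line~5 failed. If $\tau(x) = 3$ then $T(x) = f(x)$ and the right-hand side is $1$, while $\mu(x,p) \geq 2$ because the test in Line~8 failed.
\end{proof}

\subsection{Implementation}

The functions $f$ and $h$ take linear time to compute, and at most $3m$ offers are made. Let us spell out Definition~\ref{def:tenable} for the latest offer of a job $p$, made to $x$. At price $4$ it is tenable if $p = f(x)$ and $x$ has never been offered price $0$. At price $2$ it is tenable if no better job has made an offer to $x$. At price $0$ it is tenable if no better job has offered $x$ a price of at most $2$. So it is enough to store two ranks and one bit for each applicant. When an offer arrives we update these, and test the new offer and the held offer, in constant time.

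For Line~3 we keep a list of the active applicants that hold no offer. For each of Lines~5 and~8 we keep a queue of the edges $(x,p)$ that pass the test, ignoring whether $p$ is held. An edge can start to qualify only when $x$ is frozen or when $p$ makes an offer to $x$, and after that it qualifies for good. At rest, a job that is not held is frozen or exhausted and will never be held again, so its edges can be discarded when they reach the front of a queue. Settling or freezing an applicant scans its list a constant number of times, and Line~10 is executed at most once.

\begin{theorem} \label{thm:three}
When applicants have weight $3$ and jobs have weight $1$, we can find a popular matching or establish that there is none in $O(n+m)$ time.
\end{theorem}

An applicant left free by the output was frozen as a free applicant, so by Invariant~\ref{inv} it is free in every popular matching. Hence the output is also a popular matching of maximum cardinality.

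\section{Weights between two and three} \label{sec:hard}

Now let every applicant have weight $c$, where $2 < c < 3$. We give a reduction from 3-SAT. Its first parts will be used again in Section~\ref{sec:two}, so we describe them for a general applicant weight $w$.

A \emph{block} $B$ of weight $w$ is a four-cycle on two applicants $x_B, y_B$ of weight $w$ and two jobs $f_B, s_B$. Both applicants prefer $f_B$ to $s_B$, and both jobs prefer $x_B$ to $y_B$. In a given matching the block is \emph{straight} if $(x_B,f_B)$ and $(y_B,s_B)$ are matched, and \emph{crossed} if $(x_B,s_B)$ and $(y_B,f_B)$ are matched. Writing out (L3) for the two unmatched edges, together with (L1) and (L2), we get the following.

\begin{observation} \label{obs:block}
Inside a straight block the conditions on a labeling say that $0 \leq \lab(s_B) \leq 2$ and $\lab(f_B) = \lab(s_B) + w - 1$. Inside a crossed block they say that $\lab(s_B) = 0$ and $\lab(f_B) = w + 1$.
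\end{observation}

We say that $B$ is \emph{full} if $\lab(f_B) = w+1$. A block can be full in two ways: by being crossed, or by being straight with $\lab(s_B) = 2$.

Blocks are joined by further edges called \emph{links}. A vertex of a block ranks a link at the \emph{top}, in the \emph{middle} or at the \emph{bottom}, meaning above, between or below its two neighbors in the block. Links in the same position are ordered arbitrarily.

\begin{figure}[t]
\centering
\begin{tabular}{r|l|c|c|c|c}
 & link & applicant's rank & job's rank & score & potential \\ \hline
1 & $(y_C, f_{\ell_1})$ & middle & top & $2$ & $c$ \\
2 & $(x_C, f_{C'})$ & middle & top & $2$ & $c+1$ \\
3 & $(x_{C'}, f_{\ell_2})$ & middle & top & $2$ & $c+2$ \\
4 & $(y_{C'}, f_{\ell_3})$ & middle & bottom & $-2$ & $c$ \\ \hline
5 & $(x_v, s_{\neg v})$ & middle & bottom & $-2$ & $1-c$ \\
6 & $(x_\ell, z)$ & bottom & top & $2-2c$ & $-1$ \\
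7 & $(u, s_{C_1})$ & bottom & top & $2-2c$ & $1-c$
\end{tabular}
\caption{The links for $2 < c < 3$. The last two columns are used in Lemma~\ref{lem:formed}. \label{fig:links}}
\end{figure}

Given a formula, we create a block $\ell$ for each literal $\ell$, and two blocks $C$ and $C'$ for each clause $C = \ell_1 \vee \ell_2 \vee \ell_3$, all of weight $c$. We add one more applicant $u$, one more job $z$, and the edge $(u,z)$. For these two vertices, top and bottom mean above and below this edge. The links are listed in Figure~\ref{fig:links}. Links 1--4 are present for each clause $C$, Link~5 for each variable $v$, and Link~6 for each literal $\ell$. Link~7 is present once, with $C_1$ the first clause.

\begin{definition}
A matching is \emph{well-formed} if it contains $(u,z)$ and every block is straight or crossed.
\end{definition}

\begin{lemma} \label{lem:formed}
Every popular matching is well-formed.
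\end{lemma}

\begin{proof}
Let $M_1$ and $M_2$ be the well-formed matchings in which all blocks are straight and all blocks are crossed, respectively. The \emph{score} of a vertex in a matching $M$ is its contribution to $\Delta(M,M_1) + \Delta(M,M_2)$. If $M$ is popular then the total score is non-negative.

A vertex of weight $w$ in a block scores $2w$ on a top link, $w$ with its better neighbor in the block, $0$ on a middle link, $-w$ with its worse neighbor, and $-2w$ on a bottom link or when free. The vertices $u$ and $z$ score $0$ together. Otherwise $u$ scores $-2c$, while $z$ scores $2$ on a link and $-2$ when free. The score of an edge is the sum of the scores its two ends get from it.

We compare the scores with \emph{potentials}. In a block of weight $w$, for a parameter $t$, let
\begin{equation} \label{eq:potential}
\pi(x_B) = 1 - t, \qquad \pi(y_B) = -1 - t, \qquad \pi(f_B) = t + w, \qquad \pi(s_B) = t - w.
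\end{equation}
The potential of an edge is the sum of the potentials of its ends. Whatever $t$ is, the four numbers in \eqref{eq:potential} add up to zero, and each edge of the block has score equal to its potential.

Take $t = 1$ in the clause blocks and $t = 2$ in the literal blocks, and let $\pi(u) = \pi(z) = 0$. Since $2 < c < 3$, Figure~\ref{fig:links} shows that each link scores strictly less than its potential. The same is true of each free vertex, because applicants have potential at least $-3 > -2c$ and jobs have potential at least $1 - c > -2$. The potentials of all vertices add up to zero. So a matching that uses a link or leaves a vertex free has negative total score.
\end{proof}

The two ways of being full are what allows a pair of blocks to test three literals.

\begin{lemma} \label{lem:clause}
Let $C = \ell_1 \vee \ell_2 \vee \ell_3$ be a clause. Suppose that the blocks $C, C', \ell_1, \ell_2, \ell_3$ all have weight $w$, and consider only matchings in which each of them is straight or crossed.
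\begin{enumerate}
\item[{\rm (i)}] In every labeling $\lab(s_C) = 0$, and one of $\ell_1, \ell_2, \ell_3$ is full.
\item[{\rm (ii)}] Suppose $\ell_1, \ell_2, \ell_3$ have been labeled so that one of them is full and $\lab(f_{\ell_i}) \geq \max(2, w-1)$ for all $i$. Then $C$ and $C'$ can be matched and labeled as in Observation~\ref{obs:block} so that $\lab(s_C) = 0$ and Links 1--4 satisfy {\rm (L3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $C$ is straight then Link~1 gives $\lab(f_{\ell_1}) \geq \lab(s_C) + w + 1$, so $\lab(s_C) = 0$ and $\ell_1$ is full. If $C$ is crossed then $\lab(s_C) = 0$, and Link~2 shows that $C'$ is full. Now either $C'$ is crossed, and Link~3 shows that $\ell_2$ is full, or it is straight with $\lab(s_{C'}) = 2$, and Link~4 gives $\lab(f_{\ell_3}) \geq 2 + (w - 1)$.

(ii) Pick a full literal block and use the corresponding row below. The last four columns show the lower bounds that (L3) imposes through Links 1--4.
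\[
\begin{array}{c|l|l|cccc}
\text{full} & C & C' & \lab(f_{\ell_1}) & \lab(f_{C'}) & \lab(f_{\ell_2}) & \lab(f_{\ell_3}) \\ \hline
\ell_1 & \text{straight, } \lab(s_C) = 0 & \text{straight, } \lab(s_{C'}) = 0 & w+1 & 0 & 0 & w-1 \\
\ell_2 & \text{crossed} & \text{crossed} & 2 & w+1 & w+1 & 0 \\
\ell_3 & \text{crossed} & \text{straight, } \lab(s_{C'}) = 2 & 2 & w+1 & 2 & w+1
\end{array}
\]
All of these bounds are met.
\end{proof}

\begin{lemma} \label{lem:reduction}
The instance has a popular matching if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Let $M$ be popular. It is well-formed and has a labeling $\lab$. By Lemma~\ref{lem:clause}(i) we have $\lab(s_{C_1}) = 0$, so Link~7 gives $\lab(z) = \lab(u) \leq c - 1$. For a straight literal block $\ell$, Link~6 now gives
\[ \lab(f_\ell) \leq \lab(z) + c - 1 \leq 2c - 2 < c + 1, \]
where the last step uses $c < 3$. Hence a literal block is full only if it is crossed. If the block $v$ is crossed then Link~5 gives $\lab(s_{\neg v}) \geq c - 1 > 0$, so $\neg v$ is not crossed. Therefore some truth assignment makes all the crossed literals true. By Lemma~\ref{lem:clause}(i) it satisfies every clause.

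Conversely, take a satisfying assignment. Make the true literals crossed. Make the false literals straight, with $\lab(s_\ell) = c - 1$ and $\lab(f_\ell) = 2c - 2$. Match $u$ to $z$ with label $c-1$. As $2c - 2 \geq \max(2, c-1)$, Lemma~\ref{lem:clause}(ii) takes care of the clause blocks and Links 1--4. If $v$ is true then Link~5 asks for $\lab(s_{\neg v}) \geq c-1$, and if $v$ is false it asks for $\lab(s_{\neg v}) \geq c - 3$. Both hold. Link~6 asks for $\lab(x_\ell) \leq 2c - 2$, and indeed $\lab(x_\ell)$ is $0$ or $2c-2$. Link~7 holds with equality. We have a labeling, so the matching is popular.
\end{proof}

The instance can be built in time linear in the size of the formula.

\begin{theorem} \label{thm:hard}
For every rational $c$ with $2 < c < 3$, it is NP-complete to decide whether a popular matching exists when applicants have weight $c$ and jobs have weight $1$.
\end{theorem}

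\section{Two applicant weights} \label{sec:two}

Let $c \geq 2$ be arbitrary, and allow the applicants to have weight $c$ or $2c$. We keep the literal blocks, the clause blocks and Links 1--4, and give all these blocks weight $2c$. Only the part that keeps a literal and its negation from both being full has to change.

Remove $u$ and Links 5--7. For each variable $v$ add a block $D_v$ of weight $c$, together with Links~8 and~9 of Figure~\ref{fig:links-two}. Add Link~10 for every block $B$ that is a literal block or one of the $D_v$. The job $z$ ranks its neighbors arbitrarily.

\begin{figure}[t]
\centering
\begin{tabular}{r|l|c|c|c|c}
 & link & applicant's rank & job's rank & score & potential \\ \hline
1--4 & \multicolumn{3}{c|}{as in Figure~\ref{fig:links}} & at most $2$ & at least $2c-1$ \\ \hline
8 & $(y_v, s_{D_v})$ & bottom & middle & $-4c$ & $-1-2c$ \\
9 & $(y_{D_v}, f_{\neg v})$ & top & middle & $2c$ & $3c-1$ \\
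10 & $(x_B, z)$ & bottom & any & $2-2w$ & $1-w$
\end{tabular}
\caption{The links for weights $c$ and $2c$. In the last row $w$ is the weight of $B$. \label{fig:links-two}}
\end{figure}

\begin{lemma} \label{lem:formed-two}
In every popular matching $z$ is free and each block is straight or crossed.
\end{lemma}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:formed}. This time $z$ is free in $M_1$ and $M_2$, so it scores $0$ when free and $2$ on a link. Let $\pi(z) = 0$, and use \eqref{eq:potential} with $t = w$ in each block. Since $c \geq 2$, Figure~\ref{fig:links-two} shows that each link scores strictly less than its potential. So does each free vertex of a block, because its potential is at least $-1-w > -2w$ for an applicant and at least $0$ for a job. Thus a popular matching uses no link and covers all the blocks.
\end{proof}

\begin{lemma} \label{lem:reduction-two}
The instance has a popular matching if and only if the formula is satisfiable.
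\end{lemma}

\begin{proof}
Let $M$ be popular, with labeling $\lab$. Since $z$ is free, (L3) for Link~10 says that $\lab(x_B) \leq w$. If $B$ is straight this means that $\lab(s_B) \leq 1$. In particular, a literal block is full only if it is crossed.

Suppose $v$ is crossed. If $D_v$ were straight then Link~8 would give $\lab(s_{D_v}) \geq (2c+1) - 2c + 1 = 2$. So $D_v$ is crossed and $\lab(y_{D_v}) = c+1$. If $\neg v$ were crossed too then Link~9 would give $\lab(f_{\neg v}) \geq 2c + 2$, against Observation~\ref{obs:block}. Hence some assignment makes all the crossed literals true, and it satisfies the formula by Lemma~\ref{lem:clause}(i).

Conversely, take a satisfying assignment. Make the true literals crossed, and make the false literals straight with $\lab(s_\ell) = 1$ and $\lab(f_\ell) = 2c$. Make $D_v$ crossed if $v$ is true, and straight with $\lab(s_{D_v}) = 0$ otherwise. Lemma~\ref{lem:clause}(ii) takes care of the clause blocks and Links 1--4. Link~10 is satisfied because $\lab(x_B) \leq w$ in each case. If $v$ is true, Links~8 and~9 read
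\[ 0 - (2c+1) \geq -2c - 1 \qquad \text{and} \qquad 2c - (c+1) \geq c - 1. \]
If $v$ is false, they read
\[ 0 - 1 \geq -2c + 1 \qquad \text{and} \qquad (2c+1) - 0 \geq c + 1. \]
All four inequalities hold, so we have a labeling.
\end{proof}

\begin{theorem} \label{thm:two}
For every rational $c \geq 2$, it is NP-complete to decide whether a popular matching exists when each applicant has weight $c$ or $2c$ and jobs have weight $1$.
\end{theorem}

The graph and the lists do not depend on $c$, so we may also take $c > |J|$. The applicants always contribute a multiple of $c$ to the satisfaction, and the jobs can then affect the outcome only when that contribution is zero. In other words, the one-sided problem of \cite{M14} with weights $1$ and $2$ becomes NP-complete as soon as tied votes are decided by a majority of the jobs.

\section{Conclusion}

Together with the results of Heeger and Cseh, our theorems determine the complexity of popular matchings for every rational ratio $c \geq 1$ between the weights of the two sides. The problem is NP-complete when $1 < c < 3$, and solvable in polynomial time otherwise. Theorem~\ref{thm:two} shows that unequal applicant weights can make it hard for arbitrarily light jobs, but that reduction depends on two light applicants exactly balancing a heavy one. We leave open which finite sets of applicant weights are tractable. A natural first case is that of weights that are spread far apart, where the one-sided problem is known to simplify \cite{M14}.

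\end{document}
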